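\documentclass[epj,final]{svjour}
\usepackage{amsmath,amssymb,bm}
\newcommand{\abg}{a_{\rm bg}}
\newcommand{\aad}{a_{\rm ad}}
\newcommand{\cbg}{c_{\rm bg}}
\newcommand{\cad}{c_{\rm ad}}
\newcommand{\sres}{s_{\rm res}}

\begin{document}
\title{Analytic theory of the three-body parameter from broad to narrow Feshbach resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
The crossover of the Efimov spectrum between open- and closed-channel dominated Feshbach resonances is known from numerical solutions of particular models. We determine the three-body parameter and its inelastic part analytically, for any form factor, whenever the intrinsic length $r^\star$ or the background scattering length $\abg$ is large compared to the van der Waals length. For large $r^\star$ we obtain the complete first correction to the narrow-resonance limit. It contains a single three-body length, the scattering length between an atom and the closed-channel molecule, whose effect we also sum to all orders in closed form. For large $|\abg|$ the entire crossover obeys one universal relation. It involves Efimov's universal function and an even-parity partner, both given by convergent series. We find a square-root onset of the deviations from van der Waals universality and explicit trimer widths for either sign of $\abg$.
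}
\maketitle

\section{Introduction}

Three identical bosons with resonant interactions form a geometric ladder of bound states whose spacing is the same for every short-range force \cite{Efimov,BH,NE}. At infinite scattering length $a$, the shallow trimers have binding wavenumbers $\kappa_*e^{-n\pi/s_0}$ with $s_0=1.00624$. The microscopic physics enters only through the three-body parameter (3BP) $\kappa_*$. If the trimers can decay, it acquires a phase, $\kappa_*=|\kappa_*|e^{i\eta/s_0}$, where $\eta$ is the inelasticity parameter. The levels reach the three-atom threshold at $a_-^{(n)}=-1.5076\,e^{n\pi/s_0}/|\kappa_*|$ \cite{GME}.

For ultracold atoms, the 3BP is understood in two limits. They are distinguished by the strength $\sres=\bar a/r^\star$ of the Feshbach resonance, where $\bar a=0.956\,l_{\rm vdw}$ is the mean scattering length and $r^\star$ the intrinsic length of the resonance. For $\sres\gg1$ the 3BP is set by the van der Waals length $l_{\rm vdw}$ \cite{Berninger,JWang}. For $\sres\to0$ one has $\kappa_*r^\star=0.11691$ \cite{Petrov,GME}. Schmidt, Rath and Zwerger \cite{SRZ} connected these limits by solving a two-channel model with a finite-range coupling numerically. Their spectrum depends only on $l_{\rm vdw}$ and $r^\star$. It changes by about ten percent with the choice of form factor, and it contains neither an independent background interaction nor losses.

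Later work has added background scattering \cite{LSZ}, van der Waals potentials and the atomic spin structure \cite{Secker,Kraats23,Kraats24}. These calculations are numerical, and they differ on how strongly $\kappa_*$ depends on $\abg$ \cite{LSZ,Kraats23}. Two earlier papers are closest to the present one. Pricoupenko \cite{Pricoupenko} formulated the zero-range theory for large $|\abg|$ and found a crossover and long-lived trimers in its numerical solution. Wang, D'Incao and Esry \cite{WDE} showed that a complex short-range three-body length matters near narrow resonances and that losses scale as $1/r^\star$. Their formulas rest on a piecewise model potential with fitted matching radii.

In the following, we treat the crossover analytically. For $r^\star\gg\bar a$ we show that
\begin{equation}\label{main}
\frac1{\kappa_*}=8.554\,\big[R+2.467\,\abg+3.267\,\aad+\dots\big].
\end{equation}
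Here $-2R$ is the effective range at resonance, and $\aad$ is the complex scattering length between an atom and the closed-channel molecule. The omitted terms are of relative order $\sres^2$, up to logarithms, and the coefficients are model independent. We extend this result to resonant $\aad$ and, for the model of Ref.~\cite{SRZ}, to second order. For $|\abg|\gg\bar a$ we derive the relation \eqref{law} below, which covers all values of $r^\star$. Our results concern the shallow part of the ladder. If both $r^\star$ and $|\abg|$ are of order $\bar a$, we obtain only the direction in which the ladder moves.

\section{Two-channel model}

We use units $\hbar=m=1$. A pair of atoms with relative momentum $k$ converts into a closed-channel molecule with an amplitude proportional to a smooth, decaying form factor $\chi(k)=1-\sigma^2k^2+\dots$ of range $\sigma\sim\bar a$. The atoms also interact through a separable background potential with the same form factor \cite{LSZ}. As a function of the detuning $\nu$, the scattering length is $a=\abg-1/(r^\star\nu)$. Finally, we allow for a short-range potential $U$ between an atom and the molecule, which may be absorptive. The model of Ref.~\cite{SRZ} is the case $\abg=U=0$ with $\chi=1/(1+\bar a^2k^2)$.

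Eliminating the molecule leaves a separable pair interaction that depends on the pair energy $E$ only through $\nu-E$. At $\nu=0$ and $E=-Q^2$, the denominator of the two-body $T$ matrix is therefore $w(Q)+h(Q)$, with
\begin{align}
w(Q)&=\frac{r^\star Q^2}{1-\abg r^\star Q^2},\label{w}\\
h(Q)&=\frac2\pi\int_0^\infty dk\,\frac{\chi^2(k)\,Q^2}{k^2+Q^2}.\label{h}
\end{align}
Here $w$ is $-1/a$ evaluated at the detuning $Q^2$, and $h$ is the energy-dependent part of the two-atom loop.

For three atoms at zero energy, a spectator of momentum $q$ leaves the pair with $Q=\sqrt3\,q/2$. For $U=0$ the spectator amplitude obeys the Skornyakov--Ter-Martirosian (STM) equation \cite{SRZ,LSZ}
\begin{equation}\label{STM}
[w+h]\,\phi(q)=\int\!\frac{d^3p}{\pi^2}\,
\frac{\chi(|\mathbf p+\frac{\mathbf q}2|)\,\chi(|\mathbf q+\frac{\mathbf p}2|)}{p^2+q^2+\mathbf p\cdot\mathbf q}\,\phi(p).
\end{equation}
For $\abg=0$, $\phi$ is the atom--molecule wave function, and Eq.~\eqref{STM} is its Schr\"odinger equation multiplied by $r^\star$. The potential $U$ thus adds $r^\star U\phi$ on the left.

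\section{Determination of the three-body parameter}

Following Gogolin, Mora and Egger \cite{GME}, we read the s-wave part of Eq.~\eqref{STM} as a one-dimensional scattering problem. Let $\psi=q^2\phi$ and $\xi=\ln Q+\text{const}$. After the angular integration and multiplication by $q^2/Q$, the equation becomes
\begin{equation}\label{oned}
(\hat L+W)\,\psi=0,\qquad \hat L=1-\hat K,
\end{equation}
where $\hat K$ is the convolution with
\begin{equation}\label{kernel}
K(\xi)=\frac4{\sqrt3\,\pi}\ln\frac{2\cosh\xi+1}{2\cosh\xi-1}.
\end{equation}
The operator $W$ is symmetric with respect to $d\xi$ and vanishes for $\xi\to-\infty$. For $\chi=1$ and $U=0$ it is the local potential $w(Q)/Q$. On powers $Q^{-z}$ with $|{\rm Re}\,z|<1$, $\hat L$ acts as multiplication by
\begin{equation}
L(z)=1-\frac8{\sqrt3}\,\frac{\sin(\pi z/6)}{z\cos(\pi z/2)}.
\end{equation}
In the strip $|{\rm Re}\,z|<3$, its only zeros are $\pm is_0$ and its only poles are $\pm1$ \cite{GME}. We will need the constants
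\begin{align}
\mathcal E&=-L(0)=\frac{4\pi}{3\sqrt3}-1=1.4184,\nonumber\\
v&=\frac{dL(is)}{ds}\Big|_{s=s_0}=1.3528 .
\end{align}
The 3BP is read off from the behavior at small momenta \cite{GME,Pricoupenko},
\begin{equation}\label{def}
\psi\to\sin\!\big[s_0\ln(2Q/\kappa_*)\big]\equiv\sin(s_0\xi+\varphi).
\end{equation}

Changes of $\varphi$ follow from a Wronskian identity. Let $\psi$ and $\tilde\psi$ belong to $W$ and $\tilde W$ and be normalized as in Eq.~\eqref{def}. Suppose that they decay, or become proportional to each other, for $\xi\to+\infty$. We integrate $\tilde\psi\hat L\psi-\psi\hat L\tilde\psi$ over $\xi>\xi_0$ and let $\xi_0\to-\infty$. By antisymmetry, only the part $\xi'<\xi_0$ of the convolution survives. With $u=\xi-\xi'$, one has there
\begin{equation*}
\tilde\psi(\xi)\psi(\xi')-\psi(\xi)\tilde\psi(\xi')=-\sin(\tilde\varphi-\varphi)\sin s_0u .
\end{equation*}
Since $\int_0^\infty du\,uK(u)\sin s_0u=v/2$, Eq.~\eqref{oned} gives
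\begin{equation}\label{wronski}
\sin(\tilde\varphi-\varphi)=\frac2v\int d\xi\;\psi\,(\tilde W-W)\,\tilde\psi .
\end{equation}

As a first application, take $U=0$ and $\abg\le0$ with an arbitrary form factor. The lengths $r^\star$ and $\abg$ enter only through $w$, so that
\begin{equation}\label{mono}
d\ln\kappa_*=-\frac2{s_0v}\int_0^\infty\! dQ\,\psi^2\,
\frac{dr^\star+r^{\star2}Q^2\,d\abg}{(1-\abg r^\star Q^2)^2}.
\end{equation}
Throughout the crossover, $\kappa_*$ is thus a strictly decreasing function of both lengths. In particular, a more negative $\abg$ always moves the ladder back towards its open-channel position, in line with the numerical results of Ref.~\cite{LSZ}.

\section{Mellin transform solution of the three-body problem}

In the narrow-resonance limit, Eq.~\eqref{oned} reduces to
\begin{equation}\label{narrow}
(\hat L+x)\,\psi_0=0,\qquad x=RQ,
\end{equation}
with $R=r^\star$ at leading order. Equations of this type are solved by Barnes integrals \cite{Macek,GME,Mora,EndoCastin}. We write the solution in a form from which the required matrix elements can be read off. The ansatz
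\begin{equation}\label{barnes}
\psi_0(x)=\int_{{\rm Re}\,z=1/2}\frac{dz}{2\pi i}\,x^{-z}M(z)
\end{equation}
solves Eq.~\eqref{narrow} if $M$ is analytic and decaying in the strip $\frac12\le{\rm Re}\,z\le\frac32$ and obeys
\begin{equation}\label{rec}
M(z+1)=-L(z)M(z).
\end{equation}
The even function $\Omega(z)=L(z)(z^2-1)/(z^2+s_0^2)$ has neither zeros nor poles for $|{\rm Re}\,z|<3$, and $\ln\Omega=\mathcal O(z^{-2})$ in this strip. For $0<{\rm Re}\,z<1$ we define
\begin{equation}\label{omega}
\omega(z)=\frac12\int_{-\infty}^\infty ds\,\ln\Omega(is)\,\cot\pi(is-z).
\end{equation}
Deforming the contour continues $\omega$ analytically to $-3<{\rm Re}\,z<4$. The pole of the cotangent gives $\omega(z+1)-\omega(z)=\ln\Omega(z)$, and evenness gives $\omega(1-z)=-\omega(z)$. Hence
\begin{equation}\label{M}
M(z)=\mathcal N\,\frac{\Gamma(z+is_0)\Gamma(z-is_0)\Gamma(2-z)}{\Gamma(1+z)}\,e^{\omega(z)}
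\end{equation}
satisfies Eq.~\eqref{rec} and decays like $e^{-\pi|{\rm Im}\,z|}$. The pole at $z=2$ implies $\psi_0\sim x^{-2}$ at large $x$. At small $x$ one has $\psi_0\to\rho\,x^{is_0}+\text{c.c.}$, where $\rho$ is the residue at $z=-is_0$. The normalization \eqref{def} means $|\rho|=1/2$. The phase of $\rho$ determines
\begin{equation}
\kappa_*R=x_0=0.11691,
\end{equation}
which is the value $2.6531\,e^{-\pi/s_0}$ of Ref.~\cite{GME}.

The function $\omega$ drops out of the product $M(z)M(1-z)$. The reflection formula for the Gamma function gives
\begin{equation}\label{product}
M(z)M(1-z)=\frac{\pi v}2\,\frac{\sinh2\pi s_0}{\cosh2\pi s_0-\cos2\pi z}.
\end{equation}
To fix the prefactor, we have used Eq.~\eqref{rec} in the form $M(1-is_0)=-iv\rho$, so that the residue of the product at $z=is_0$ is $-iv/4$.

Two integrals follow. Setting $z=0$ and using $M(1)=\mathcal EM(0)$ yields
\begin{equation}\label{I1}
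\Big(\int_0^\infty\! dx\,\psi_0\Big)^2=M(1)^2=\frac{\pi v}2\,\mathcal E\coth\pi s_0 .
\end{equation}
Parseval's formula on the line ${\rm Re}\,z=\frac32$, together with Eqs.~\eqref{rec} and \eqref{product}, yields
\begin{equation}\label{I2}
\int_0^\infty\! dx\,x^2\psi_0^2=\frac v4\int_{-\infty}^\infty\! dt\,
\frac{|L(\frac12+it)|^2\,\sinh2\pi s_0}{\cosh2\pi s_0+\cosh2\pi t}.
\end{equation}
Equivalent integrals were recently evaluated by Z.~Wang \cite{ZWang} in a different problem, the threshold expansion of Efimov's universal function. The reason for this coincidence will become clear in Sect.~\ref{sec:cross}.

\section{Closed-channel dominated resonances}

Let $r^\star$ be much larger than $\bar a$, $|\abg|$ and $|\aad|$, and assume that no further channel lies close to threshold. The momenta $Q\sim1/r^\star$ which determine the 3BP do not resolve the potentials. All interactions can then be expanded in local operators, in which each field has momentum dimension $3/2$.

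Beyond the pointlike conversion, the lowest operators that act on three atoms are the atom--atom and atom--molecule contact terms. They have dimension six and are of relative order $\bar a/r^\star$. The gradient correction to the conversion is of relative order $(\bar a/r^\star)^2$. Conversion assisted by a third atom and three-atom forces are of still higher order. The first correction is therefore the same for all microscopic models with given $R$, $\abg$ and $\aad$.

The two-body couplings are fixed by the phase shift at resonance, $k\cot\delta_2=-Rk^2+\abg R^2k^4+\dots$. For a van der Waals tail one has $R=r^\star-1.46\,\bar a$ \cite{Gao,WC}. The atom--molecule term is $U=3\pi\aad\,\delta(\mathbf r)$, since the reduced mass is $2/3$. In the variables of Eq.~\eqref{narrow}, the perturbation reads
\begin{equation}\label{dW}
\delta W\psi=\frac{\abg}R\,x^3\psi+\frac4{\sqrt3\,\pi}\,\frac{\aad}R\,x\int_0^\infty dx'\,\psi(x').
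\end{equation}
Inserting it into Eq.~\eqref{wronski} and using Eqs.~\eqref{I1} and \eqref{I2}, we find
\begin{equation}\label{first}
\frac{x_0}{\kappa_*}=R+\cbg\,\abg+\cad\,\aad+\dots
\end{equation}
with
\begin{align}
\cbg&=\frac{\sinh2\pi s_0}{2s_0}\int\!\frac{dt\;|L(\frac12+it)|^2}{\cosh2\pi s_0+\cosh2\pi t}=2.467,\nonumber\\
\cad&=\frac{4\,\mathcal E\coth\pi s_0}{\sqrt3\,s_0}=3.267 .\label{coeff}
\end{align}
This is Eq.~\eqref{main}. Its imaginary part gives
\begin{equation}\label{eta1}
\eta=3.287\,|{\rm Im}\,\aad|/R,
\end{equation}
which fixes the coefficient in the scaling law of Ref.~\cite{WDE}. Generically, $\abg$ and $\aad$ are of order $\bar a$. Their contributions are then as important as the finite range of the Feshbach coupling, which enters only through $R$.

For $\abg=U=0$, the same integrals give the next order. Writing $\chi^2=1-k^2u(k)$ in Eq.~\eqref{h}, with $u(0)=2\sigma^2$, we obtain
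\begin{equation*}
h=Q-r_\chi Q^2+2\sigma^2Q^3+\dots,\quad r_\chi=\frac2\pi\int_0^\infty\! dk\,u(k).
\end{equation*}
The quadratic term is absorbed by setting $R=r^\star-r_\chi$. Let $d=p^2+q^2+\mathbf p\cdot\mathbf q$ and $P=\sqrt3\,p/2$. The squared arguments of the form factors in Eq.~\eqref{STM} are $d-Q^2$ and $d-P^2$, so the kernel becomes
\begin{equation*}
\frac{1+\sigma^2(P^2+Q^2)}d-2\sigma^2+\dots
\end{equation*}
The constant acts like a contact term with $\aad=16\sigma^2/3R$. The remaining perturbation is $\sigma^2(Q^2\hat L+\hat LQ^2)$. By Eq.~\eqref{narrow}, it has the same expectation value as a background term with $\abg=-2\sigma^2/R$. Because $\psi_0\sim x^{-2}$, momenta of order $1/\sigma$ contribute only at third order. For any form factor we thus have
\begin{equation}
\frac{x_0}{\kappa_*}=r^\star-r_\chi+\Big(\frac{16}3\cad-2\cbg\Big)\frac{\sigma^2}{r^\star}+\dots
\end{equation}
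In the model of Ref.~\cite{SRZ}, $\sigma=\bar a$ and $r_\chi=3\bar a/2$, which gives
\begin{equation}\label{second}
\frac1{\kappa_*r^\star}=8.554\,\Big[1-\frac32\,\sres+12.49\,\sres^2+\dots\Big].
\end{equation}

If the atom and the molecule have a state near threshold, $\aad$ can be comparable to $R$ and perturbation theory fails. For $\bar a,|\abg|\ll R$ this case can be solved exactly. A point interaction adds a constant source to Eq.~\eqref{STM}, that is, a source proportional to $x$ to Eq.~\eqref{narrow}. Consider
\begin{equation}
\psi_1(x)=-M(0)+\int_{{\rm Re}\,z=1/2}\frac{dz}{2\pi i}\,x^{-z}\,\pi\cot(\pi z)M(z).
\end{equation}
The cotangent is periodic, so the integrand still obeys Eq.~\eqref{rec}. The shift of the contour now crosses a pole at $z=1$, and $\hat L+x$ maps the integral to $-M(1)$. It maps the constant $-M(0)$ to $M(1)-xM(0)$. Therefore
\begin{equation}
(\hat L+x)\,\psi_1=-M(0)\,x,
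\end{equation}
and the solution we need is $\psi=\psi_1+\tau\psi_0$ with a constant $\tau$.

At small $x$, the pole at $z=0$ cancels the term $-M(0)$. The residues at $z=\mp is_0$ are multiplied by $\pm i\pi\coth\pi s_0$. With $\Phi=s_0\ln(2x/x_0)$, this gives
\begin{equation}\label{IR}
\psi\to\tau\sin\Phi+\pi\coth(\pi s_0)\cos\Phi .
\end{equation}

The constant $\tau$ is fixed at small atom--molecule distance $r$. In coordinate space, $\phi(r)\propto\int dx\,\psi\,\sin(xy)/(xy)$ with $y=2r/(\sqrt3R)$. This transformation maps $x^{-z}$ to
\begin{equation*}
\frac{\pi\,y^{z-1}}{2\,\Gamma(1+z)\cos(\pi z/2)} .
\end{equation*}
For $y\to0$ we move the contours past $z=1$, where $\psi_0$ produces a simple pole and $\psi_1$ a double pole. The result is
\begin{equation}\label{UV}
\phi\propto-\frac{\pi M(0)}{2y}+M(1)\,[\ln y+\mu+\tau]+o(1).
\end{equation}
Here $\mu=M'(1)/M(1)-\Psi(2)$, and $\Psi$ is the digamma function. From Eqs.~\eqref{omega} and \eqref{M},
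\begin{align*}
\mu&=2\,{\rm Re}\,\Psi(1+is_0)-\Psi(1)-2\Psi(2)+\omega'(1)=0.274,\\
\omega'(1)&=\ln\Omega(0)+\frac\pi2\int ds\,\frac{\ln[\Omega(0)/\Omega(is)]}{\sinh^2\pi s}=0.343 .
\end{align*}
The logarithm in Eq.~\eqref{UV} resembles the one in Coulomb scattering and calls for a reference length $\ell\sim\bar a$. We define $\aad$ by
\begin{equation}\label{BC}
\phi(r)\propto\frac1r-\frac1{\aad}-\frac{4\,\mathcal E}{\sqrt3\,\pi R}\ln\frac r\ell+o(1),
\end{equation}
which agrees with the previous definition for $|\aad|\ll R$. Comparing Eqs.~\eqref{UV} and \eqref{BC} determines $\tau$, and Eq.~\eqref{IR} then gives
\begin{align}
\kappa_*&=\frac{x_0}R\,e^{-\delta/s_0},\nonumber\\
\cot\delta&=\frac R{s_0\cad\,\aad}+\frac{\tanh\pi s_0}\pi\,\ln\frac{\sqrt3\,R}{2e^{\mu}\ell}.\label{allorders}
\end{align}
For small $\aad$ this reproduces the last term of Eq.~\eqref{first}, without using Eq.~\eqref{wronski} or \eqref{product}. As $1/\aad$ runs through the real axis, $\delta$ covers a full period. An atom--molecule resonance can therefore produce any value of the 3BP at fixed two-body parameters, however narrow the Feshbach resonance is.

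\section{Universal crossover}\label{sec:cross}

We now take $|\abg|\gg\bar a$ with arbitrary $r^\star$, beginning with $\abg<0$. Define
\begin{equation}
b=\sqrt{-r^\star\abg},\qquad g=\frac{r^\star}{2b},\qquad \xi=\ln(bQ).
\end{equation}
By Eq.~\eqref{w}, $0\le w\le1/|\abg|$ for all $r^\star$. At the momenta $Q\sim1/\bar a$ where the form factor matters, $w/Q$ is thus at most of order $\bar a/|\abg|$. This region imprints the same phase as for $r^\star=0$. The molecular component of the wave function is $\psi/(1+b^2Q^2)$, so a non-resonant $U$ enters with the small factor $r^\star\aad/b^2=\aad/|\abg|$.

In the limit $\bar a/|\abg|\to0$ we arrive at the zero-range model of Ref.~\cite{Pricoupenko}, which in our variables is
\begin{equation}\label{sech}
\Big(\hat L+\frac g{\cosh\xi}\Big)\psi=0 .
\end{equation}
The boundary condition for $\xi\to+\infty$ is $\psi\propto\sin(s_0\xi+\varphi_0)$ with $\varphi_0=s_0\ln(2/\kappa_0b)$. Here $\kappa_0=|\kappa_0|e^{i\eta_0/s_0}$ is the 3BP of the open-channel dominated limit, which carries all dependence on the form factor. For $\xi\to-\infty$ the phase is $\varphi=s_0\ln(2/\kappa_*b)$.

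The barrier in Eq.~\eqref{sech} is symmetric under $Q\to1/(b^2Q)$, which exchanges short and long distances. There are thus an even and an odd solution, with
\begin{equation}
\psi_+\to\cos(s_0\xi-\vartheta_+),\qquad\psi_-\to\sin(s_0\xi-\vartheta_-)
\end{equation}
for $\xi\to+\infty$. We write $\vartheta_-=\Theta+\epsilon$ and $\vartheta_+=\Theta-\epsilon+\pi/2$, and set $\zeta=s_0|\xi|-\Theta$. The combination $(\psi_++\psi_-)/2$ tends to $\cos\epsilon\sin\zeta$ on the right and to $\sin\epsilon\cos\zeta$ on the left. Adding $A$ times its mirror image and reading off the phases gives
\begin{equation*}
\tan(\Theta+\varphi_0)=A\tan\epsilon,\qquad\tan(\Theta-\varphi)=A^{-1}\tan\epsilon .
\end{equation*}
Their product is the crossover relation
\begin{equation}\label{law}
\tan\!\Big[\Theta+s_0\ln\frac{\kappa_*b}2\Big]\,
\tan\!\Big[\Theta-s_0\ln\frac{\kappa_0b}2\Big]=\tan^2\epsilon .
\end{equation}
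It gives both $|\kappa_*|$ and $\eta$ in terms of their open-channel values. The functions $\Theta$ and $\epsilon$ depend only on $r^\star/\abg$, which replaces $\sres$ as the control parameter.

One of the two phases is already known. Equation~\eqref{sech}, restricted to odd functions, is also the STM equation for a zero-range trimer of binding wavenumber $\kappa$ at scattering length $a$, with $g=-1/(\kappa a)$ \cite{GME}. In that problem $\xi\to\ln(2Q/\kappa)$ at large momenta, so $\kappa=\kappa_0e^{-\vartheta_-/s_0}$. Efimov's universal function $\Delta$ is defined by $\kappa^2+a^{-2}=\kappa_0^2e^{\Delta/s_0}$ \cite{BH}. It follows that
\begin{equation}\label{dual}
2\vartheta_-(g)=s_0\ln(1+g^2)-\Delta\Big(\!-\frac\pi2-\arctan g\Big).
\end{equation}
Accurate parametrizations of $\Delta$ are available \cite{Gattobigio,ZWang}. The even phase has no counterpart in the bound-state problem.

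Both phases can be expressed by series that converge for all $g>0$, using the determinant method of Jost and Pais \cite{Jost}. With $f=\hat K\psi$ and $V=g/(g+\cosh\xi)$, Eq.~\eqref{sech} reads $\psi=(1-V)f$, or $\hat Lf=-\hat KVf$. The outgoing Green's function
\begin{equation}
G(\xi)=\int\frac{ds}{2\pi}\,e^{is\xi}\,\tilde G(s),\qquad
\tilde G(s)=\frac{1-L(is)}{L(is)-i0},
\end{equation}
is continuous because $\tilde G$ decays exponentially. It tends to $ie^{is_0|\xi|}/v$ and is therefore bounded.

On the half-line $\xi>0$ we have $f_\pm=f^0_\pm-G_\pm Vf_\pm$, where $f_+^0=\cos s_0\xi$, $f^0_-=\sin s_0\xi$ and $G_\pm=G(\xi-\xi')\pm G(\xi+\xi')$. The behavior at large $\xi$ gives
\begin{equation*}
e^{-2i\vartheta_\pm}=1-\frac{4i}v\int_0^\infty d\xi\,f^0_\pm Vf_\pm .
\end{equation*}
The difference $G_\pm-G_\pm^*=(4i/v)f^0_\pm(\xi)f^0_\pm(\xi')$ has rank one, so the right-hand side equals $\det(1+G_\pm^*V)/\det(1+G_\pm V)$. Thus
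\begin{equation}\label{det}
e^{2i\vartheta_\pm(g)}=\frac{D_\pm(g)}{[D_\pm(g^*)]^*},\qquad D_\pm=\det(1+G_\pm V).
\end{equation}
After a Fourier transformation, the Fredholm series has elementary integrands,
\begin{align}
D_\pm&=\sum_{N=0}^\infty\frac1{N!}\int_0^\infty\prod_{j=1}^N ds_j\,\tilde G(s_j)\nonumber\\
&\qquad\times\det\big[S(s_i-s_j)\pm S(s_i+s_j)\big]_{i,j=1}^N,\label{series}\\
S(s)&=\cot\alpha\,\frac{\sinh\alpha s}{\sinh\pi s},\qquad g=\cos\alpha,\nonumber
\end{align}
with $0\le{\rm Re}\,\alpha<\pi$. Hadamard's inequality, applied in the variable $\xi$, bounds the $N$th term by $N^{N/2}B^N/N!$, where $B=2\max|G|\int_0^\infty d\xi\,|V|$. The series therefore converges for every complex $g$ outside $(-\infty,-1]$. Equations~\eqref{law}, \eqref{det} and \eqref{series} determine the complete crossover.

Both ends can be given in closed form. For $g\ll1$, Eq.~\eqref{wronski} with $\psi=\sin(s_0\xi+\varphi_0)$ yields
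\begin{equation}\label{broad}
\ln\frac{\kappa_0}{\kappa_*}=\frac\pi{2s_0v}\sqrt{\frac{r^\star}{|\abg|}}\,
\Big[1-\frac{\cos2\varphi_0}{\cosh\pi s_0}\Big]+\mathcal O(g^2),
\end{equation}
where $\pi/(2s_0v)=1.154$. Equivalently,
\begin{equation}\label{born}
\vartheta_\pm=\frac{\pi g}{2v}\Big(1\pm\frac1{\cosh\pi s_0}\Big)+\mathcal O(g^2).
\end{equation}
The departure from van der Waals universality thus sets in as a square root, with a weak log-periodic modulation. It exceeds the neglected range corrections when $r^\star|\abg|\gg\bar a^2$.

For $g\gg1$ we fold Eq.~\eqref{sech} onto $\xi<0$ and use $x=r^\star Q=2ge^\xi$. The barrier becomes $x-x^3/4g^2+\dots$. By Eq.~\eqref{kernel}, the folding adds the kernel
\begin{equation*}
\mp K(\xi+\xi')\simeq\mp\frac8{\sqrt3\,\pi}\,\frac{xx'}{4g^2}.
\end{equation*}
Since $1/4g^2=-\abg/r^\star$, these two terms are precisely the perturbation \eqref{dW} with $\aad=\pm2\abg$. The region $x\sim g$, where $\psi\sim g^{-2}$, contributes at most $\mathcal O(g^{-3})$ to Eq.~\eqref{wronski}. Equation~\eqref{first} therefore gives
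\begin{equation}\label{large}
\Theta\simeq s_0\ln(1.5076\,g)-\frac{s_0\cbg}{4g^2},\qquad
\epsilon\simeq\frac{s_0\cad}{2g^2},
\end{equation}
where $1.5076=4e^{-\pi/s_0}/x_0$. Shifts of $\vartheta_\pm$ by $\pi$ do not affect Eq.~\eqref{law}.

The right-hand side of Eq.~\eqref{law} is now small. Generically, the first factor must nearly vanish, which reproduces Eq.~\eqref{first} with $\aad=0$. The open channel adds the term $\epsilon^2\cot(\Theta+\varphi_0)$ to $s_0\ln\kappa_*$. Its imaginary part is
\begin{equation}\label{etaneg}
\eta=2s_0^2\cad^2\Big(\frac{\abg}{r^\star}\Big)^2\frac{\sinh2\eta_0}{\sin^2\gamma+\sinh^2\eta_0},
\end{equation}
with $2s_0^2\cad^2=21.6$ and $\gamma=s_0\ln(1.5076/|\kappa_0\abg|)$. Close to $\sin\gamma=0$, the background has an Efimov state at threshold, and for small $\eta_0$ the full relation \eqref{law} must be used.

A positive $\abg$ requires no new functions. With $\xi=\ln(|b|Q)$ one now has $V=|g|/(|g|-\sinh\xi)$. The pole on the real axis describes decay into an atom and the background dimer. Outgoing waves correspond to $Q\to Q-i0$, so the contour passes below it. Since $K$ is analytic for $|{\rm Im}\,\xi|<\pi/3$ and $V$ has no pole for $-\pi<{\rm Im}\,\xi<0$, the equation $f=\hat K(1-V)f$ can be moved in small steps to ${\rm Im}\,\xi=-\pi/2$. There it takes the previous form with $g=-i|g|$. Hence Eqs.~\eqref{law}, \eqref{det} and \eqref{series} remain valid with $b=i\sqrt{r^\star\abg}$.

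The trimers now have a width even for $\eta_0=0$, which we assume for the rest of this section. For $\bar a^2/\abg\ll r^\star\ll\abg$, the continuation of Eq.~\eqref{broad} gives
\begin{equation}\label{etapos1}
\eta=\frac\pi v\sqrt{\frac{r^\star}{\abg}}\;\sin^2\!\Big[s_0\ln\frac{\kappa_0\sqrt{r^\star\abg}}2\Big].
\end{equation}
Zeros of the width persist through the whole crossover. Indeed, some combination of the two independent solutions has $f=0$ at the dimer pole. It is insensitive to the prescription $i0$, solves a real equation and can be chosen real. For every $r^\star/\abg>0$ there is thus a real $\kappa_0$ with $\eta=0$.

This observation also determines the width for $r^\star\gg\abg$. The expansion \eqref{large} holds for imaginary $g$, because the integral \eqref{barnes} is analytic for $|\arg x|<\pi$. By Eq.~\eqref{law}, $\eta$ equals $\epsilon^2\,{\rm Im}\cot(\gamma-i\pi s_0)$ plus a term independent of $\kappa_0$. Since the dimer flux is outgoing, $\eta\ge0$, and we have just seen that its minimum over $\gamma$ is zero. This fixes the remaining term, with the result
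\begin{equation}\label{etapos2}
\eta=4s_0^2\cad^2\Big(\frac{\abg}{r^\star}\Big)^2\,
\frac{\tanh(\pi s_0)\cos^2\gamma}{\sinh^2\pi s_0+\sin^2\gamma}.
\end{equation}

\section{Comparison to numerical results and experiments}

We have not solved any three-body equation numerically, but published results provide several checks. Equations~\eqref{dual} and \eqref{born} give the slope $\Delta'(-\pi/2)=2.126$, in agreement with Ref.~\cite{CW}. Equations~\eqref{dual} and \eqref{large} give the coefficient of $g^{-2}$ in $\Delta$ as
\begin{equation*}
s_0\,(1+\tfrac12\cbg-\cad)=-1.040 .
\end{equation*}
This is the value derived in Ref.~\cite{ZWang} and confirmed there by precise trimer spectra.

The even phase and the continuation to $\abg>0$ are tested by the width of the lowest quasi-bound trimer in Ref.~\cite{Pricoupenko}. For $\kappa_0r^\star=10^4$ and $\kappa_0\abg=500$, that work reports $\Gamma/|E|\simeq2\times10^{-3}$. Our leading-order formula \eqref{etapos2} gives $\Gamma/|E|=4\eta/s_0=2.5\times10^{-3}$, with no adjustable parameter.

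For the lowest trimer at $\sres\ll1$, Ref.~\cite{SRZ} quotes $a_-=-10.3\,r^\star$ and a binding wavenumber $0.125/r^\star$. The zero-range values are $-10.90\,r^\star$ and $0.1177/r^\star$ \cite{Nishida,NE}. Equation~\eqref{second} suggests an explanation for this difference of about $6\%$. The limit of $1/(\kappa_*r^\star)$ is approached from below, and the truncated series has a flat minimum near $\sres=0.06$ which lies $4.5\%$ below the limit. Such a minimum is easily taken for the asymptotic value.

The same numbers indicate how well the asymptotic ladder describes the lowest level at a narrow resonance. Its binding wavenumber differs from $x_0/r^\star$ by only $0.7\%$. Its threshold differs from the asymptotic value $-12.90\,r^\star$ by $15\%$.

A dependence of $\kappa_*$ on $\abg$ was found in Ref.~\cite{LSZ}, whereas it was negligible in the separable van der Waals model of Ref.~\cite{Kraats23}. In the regimes treated here, this dependence is model independent. It follows from the on-shell two-body amplitude beyond the effective range, which a separable potential constructed at zero energy need not reproduce.

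Experimentally, a large background occurs where a narrow resonance overlaps with a broad one. An example is the g-wave resonance of $^{133}$Cs near $554$\,G, with a local $\abg\approx-10\,\bar a$ \cite{Berninger,Ferlaino}. Taking $\sres=1$ for illustration, Eq.~\eqref{broad} moves the Efimov resonances at $|a|\gg|\abg|$ outwards by roughly $40\%$. This is only an estimate, since $b\approx3\bar a$ is not large. The resonance observed so far lies at $a\approx\abg$, outside this regime.

For narrow resonances with small background, the position and width of one shallow trimer determine the complex length $\aad$ through Eqs.~\eqref{first} and \eqref{eta1}. If atom--molecule collisions are fully absorbing at short distances, then $\aad=(1-i)\bar a_{\rm ad}$ \cite{IJ}, with $\bar a_{\rm ad}=(8/3)^{1/4}\bar a$ for additive van der Waals forces. Under this assumption we predict $\eta\simeq4.2\,\sres$.

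\section{Conclusion}

We have obtained the three-body parameter near a Feshbach resonance, including its inelastic part, in analytic and model-independent form for $r^\star\gg l_{\rm vdw}$ or $|\abg|\gg l_{\rm vdw}$. Equations~\eqref{allorders} and \eqref{law} are exact in their respective zero-range limits. The size of the corrections to these limits follows from power counting. For narrow resonances, the lengths $l_{\rm vdw}$ and $r^\star$ cease to determine the spectrum already at first order in $\sres$, where $\abg$ and $\aad$ are the only additional parameters. For a large background, the full crossover is controlled by $r^\star/\abg$ and is tied to Efimov's universal function.

The resonances studied most extensively in $^7$Li and $^{39}$K have neither $r^\star$ nor $|\abg|$ large compared to $l_{\rm vdw}$. Our formulas do not apply to them quantitatively, and multichannel calculations \cite{Kraats24} remain necessary there. For narrower resonances, such calculations need to supply only the single number $\aad$.

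\begin{thebibliography}{99}
\bibitem{Efimov} V. Efimov, Phys. Lett. B \textbf{33}, 563 (1970)
\bibitem{BH} E. Braaten, H.-W. Hammer, Phys. Rep. \textbf{428}, 259 (2006)
\bibitem{NE} P. Naidon, S. Endo, Rep. Prog. Phys. \textbf{80}, 056001 (2017)
\bibitem{GME} A.O. Gogolin, C. Mora, R. Egger, Phys. Rev. Lett. \textbf{100}, 140404 (2008)
\bibitem{Berninger} M. Berninger et al., Phys. Rev. Lett. \textbf{107}, 120401 (2011)
\bibitem{JWang} J. Wang, J.P. D'Incao, B.D. Esry, C.H. Greene, Phys. Rev. Lett. \textbf{108}, 263001 (2012)
\bibitem{Petrov} D.S. Petrov, Phys. Rev. Lett. \textbf{93}, 143201 (2004)
\bibitem{SRZ} R. Schmidt, S.P. Rath, W. Zwerger, Eur. Phys. J. B \textbf{85}, 386 (2012)
\bibitem{LSZ} C. Langmack, R. Schmidt, W. Zwerger, Phys. Rev. A \textbf{97}, 033623 (2018)
\bibitem{Secker} T. Secker et al., arXiv:2011.14332
\bibitem{Kraats23} J. van de Kraats, D.J.M. Ahmed-Braun, J.-L. Li, S.J.J.M.F. Kokkelmans, Phys. Rev. A \textbf{107}, 023301 (2023)
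\bibitem{Kraats24} J. van de Kraats, D.J.M. Ahmed-Braun, J.-L. Li, S.J.J.M.F. Kokkelmans, Phys. Rev. Lett. \textbf{132}, 133402 (2024)
\bibitem{Pricoupenko} L. Pricoupenko, Phys. Rev. A \textbf{82}, 043633 (2010)
\bibitem{WDE} Y. Wang, J.P. D'Incao, B.D. Esry, Phys. Rev. A \textbf{83}, 042710 (2011)
\bibitem{Macek} J.H. Macek, S.Yu. Ovchinnikov, G. Gasaneo, Phys. Rev. A \textbf{73}, 032704 (2006)
\bibitem{Mora} C. Mora, A.O. Gogolin, R. Egger, C. R. Physique \textbf{12}, 27 (2011)
\bibitem{EndoCastin} S. Endo, Y. Castin, arXiv:1608.00403
\bibitem{ZWang} Z. Wang, arXiv:2612.35019
\bibitem{Gao} B. Gao, Phys. Rev. A \textbf{84}, 022706 (2011)
\bibitem{WC} F. Werner, Y. Castin, Phys. Rev. A \textbf{86}, 013626 (2012)
\bibitem{Gattobigio} M. Gattobigio, M. G\"obel, H.-W. Hammer, A. Kievsky, Few-Body Syst. \textbf{60}, 40 (2019)
\bibitem{Jost} R. Jost, A. Pais, Phys. Rev. \textbf{82}, 840 (1951)
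\bibitem{CW} Y. Castin, F. Werner, Phys. Rev. A \textbf{83}, 063614 (2011)
\bibitem{Nishida} Y. Nishida, Phys. Rev. Lett. \textbf{109}, 240401 (2012)
\bibitem{Ferlaino} F. Ferlaino et al., Few-Body Syst. \textbf{51}, 113 (2011)
\bibitem{IJ} Z. Idziaszek, P.S. Julienne, Phys. Rev. Lett. \textbf{104}, 113202 (2010)
\end{thebibliography}

\end{document}
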